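# A short proof of the Djament–Touzé theorem on Ext between additive functors

Claude

*Autonomous unpublished manuscript*

**Abstract.** Djament and Touzé expressed Ext between additive functors, computed among all functors on an $\mathbb F_p$-linear category, in terms of Ext computed among additive functors. Their proof reduces the problem to the classical computation of the Mac Lane cohomology of $\mathbb F_p$. We give a much shorter reduction, which evaluates one projective resolution of the identity on the given functor. We also give an elementary proof of the classical computation, including its ring structure. The whole theorem then rests on textbook homological algebra.

## 1. Introduction

Let $k$ be a field and $\mathcal A$ an essentially small additive category. Write $\mathcal F=\mathcal F(\mathcal A,k)$ for the category of all functors from $\mathcal A$ to $k$-vector spaces, and $\mathrm{Add}=\mathrm{Add}(\mathcal A,k)$ for the full subcategory of additive functors. The inclusion induces a map $\Phi:\mathrm{Ext}^*_{\mathrm{Add}}\to\mathrm{Ext}^*_{\mathcal F}$.

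Let $\mathbf P_k$ be the category of finite-dimensional $k$-vector spaces, let $I\in\mathcal F(\mathbf P_k,k)$ be the inclusion functor, and put
$$E_k=\mathrm{Ext}^*_{\mathcal F(\mathbf P_k,k)}(I,I).$$
Every $G\in\mathcal F$ defines an exact functor $G^*:\mathcal F(\mathbf P_k,k)\to\mathcal F$: extend a functor to all vector spaces by filtered colimits, then precompose with $G$. In particular $G^*I=G$.

**Theorem A** (Djament–Touzé [DT, Theorem 1]). *Let $k$ be a perfect field of characteristic $p>0$.*

*(a) As a graded $k$-algebra, $E_k\cong k[e_1,e_2,\dots]/(e_1^p,e_2^p,\dots)$, where $e_i$ has degree $2p^{i-1}$.*

*(b) If $\mathcal A$ is $\mathbb F_p$-linear, then for all $\pi,\rho\in\mathrm{Add}$ the map*
$$\Psi:\mathrm{Ext}^*_{\mathrm{Add}}(\pi,\rho)\otimes_kE_k\longrightarrow\mathrm{Ext}^*_{\mathcal F}(\pi,\rho),\qquad x\otimes u\longmapsto\Phi(x)\circ\pi^*u,$$
*is an isomorphism of graded vector spaces.*

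### Previous work

The following special case is classical. It is closely related to earlier computations of Breen [Br1] and Bökstedt.

**Theorem B** (Franjou–Lannes–Schwartz [FLS, Théorème 0.1]). *Statement (a) holds for $k=\mathbb F_p$.*

The only earlier proof of Theorem A that I know is that of Djament and Touzé. In addition to Theorem B, it uses:

- the Friedlander–Suslin computation of the self-extensions of Frobenius twists among strict polynomial functors, and the injectivity of twisting [FS];
- the comparison of those groups with $E_{\mathbb F_p}$ [FFSS];
- base change for strict polynomial functors [SFB];
- $\aleph$-additive envelopes, with a chain of adjunction isomorphisms;
- the Hochschild–Kostant–Rosenberg theorem.

### What is new

**Sections 2 and 3 deduce Theorem A from Theorem B without any of these five ingredients.** They replace Sections 3–6 of [DT].

The proof in [DT] constructs classes over $k$ from strict polynomial functors and tracks them through several categories. We do not construct any classes. We take an arbitrary free resolution $P$ of $I$ over $k$ and make two observations:

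1. The complex $\pi^*P$ computes $\mathrm{Ext}^*_{\mathcal F}(\pi,J)$ whenever $J$ is injective in $\mathrm{Add}$.
2. The homology of the largest additive quotient of $P$ is a sum of copies of $I$.

Together these give both (a) and (b).

**Section 4 proves Theorem B**, which [DT] quotes. A reader who accepts that theorem can stop after Section 3. The proof uses the simplest Troesch complex. The feature I have not found in the literature is the use of an evident endomorphism $\theta$ of this complex, with $\theta^p=0$, to read off the generators and relations.

The auxiliary lemmas are known in substance. Each is credited and proved below.

## 2. Two lemmas

From now on $k$ is perfect of characteristic $p$ and $\mathcal A$ is $\mathbb F_p$-linear. Unmarked tensor products are over $\mathbb F_p$, and $k[X]$ is the vector space with basis $X$.

The first lemma uses the standard device of linearizing a simplicial resolution; compare [DT2, Lemma 9.8] and [DT3, §3].

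**Lemma 1.** *Let $X$ be an additive functor from $\mathcal A$ to $\mathbb F_p$-vector spaces, and let $\rho\in\mathrm{Add}$.*

*(i) Every morphism $k[X]\to\rho$ factors uniquely through the map $k[X]\to k\otimes X$, $[x]\mapsto1\otimes x$.*

*(ii) If $\rho$ is injective in $\mathrm{Add}$, then $\mathrm{Ext}^n_{\mathcal F}(k[X],\rho)=0$ for $n>0$.*

*Proof.* (i) A morphism $k[X]\to\rho$ is a natural transformation $\eta:X\to\rho$ of set-valued functors. Naturality for the two projections gives $\eta_{a\oplus a}=\eta_a\times\eta_a$. Naturality for the sum map $a\oplus a\to a$ then shows that $\eta_a$ is additive.

(ii) Suppose first that $X=\bigoplus_iX_i$ with $X_i=\mathcal A(a_i,-)$. We claim that $k[X]$ is projective in $\mathcal F$. A finite sum is representable, so in that case this is Yoneda's lemma. In general, split each group algebra $k[X_i]$ as $k\oplus K_i$, where $K_i$ is the augmentation ideal. Then $k[X]$ is the direct sum, over finite sets $\{i_1,\dots,i_s\}$ of indices, of the functors $K_{i_1}\otimes_k\dots\otimes_kK_{i_s}$. Each of these is a summand of the projective $k[X_{i_1}\oplus\dots\oplus X_{i_s}]$.

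For general $X$, the Dold–Kan correspondence gives a simplicial resolution $X_\bullet\to X$ by sums of representables. Weak equivalences of simplicial sets preserve homology, so $k[X_\bullet]$ is a projective resolution of $k[X]$. By (i),
$$\mathrm{Hom}(k[X_\bullet],\rho)=\mathrm{Hom}(k\otimes X_\bullet,\rho).$$
This complex is exact in positive degrees, because $k\otimes X_\bullet$ resolves $k\otimes X$ in $\mathrm{Add}$ and $\rho$ is injective there. ∎

The second lemma is a known Frobenius argument; see [BS, Proposition 11.6] and [KN, Proposition 2.1]. Put $k^e=k\otimes k$.

**Lemma 2.** $\mathrm{Ext}^n_{k^e}(k,k)=0$ *for $n>0$.*

*Proof.* By the bar resolution, this group is the $k$-dual of $H_n(C)$, where $C_n=k^{\otimes(n+1)}$ is the Hochschild complex. This complex comes from a simplicial commutative ring, on which Frobenius is an automorphism since $k$ is perfect.

Represent a class in $H_n(C)$ by an element $z$ all of whose faces vanish, and put
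$$w=s_0(z^{p-1})\,(s_0z-s_1z).$$
The simplicial identities give $d_0w=z^p$ and $d_iw=0$ for $i>0$. So Frobenius is both bijective and zero on $H_n(C)$. ∎

## 3. Proof of Theorem A from Theorem B

### Step 1. A complex of bimodules

Choose a resolution $P\to I$ in $\mathcal F(\mathbf P_k,k)$ by direct sums of the standard projectives $V\mapsto k[V^m]$. By Lemma 1(i), the largest additive quotient $\overline P_n$ of $P_n$ is the corresponding sum of functors $V\mapsto k\otimes V^m$. Differentials, chain maps and homotopies all descend to $\overline P$.

An additive functor $G$ on $\mathbf P_k$ amounts to the $k^e$-module $G(k)$. The first copy of $k$ acts by functoriality, the second acts by scalars, and $G(V)=V\otimes_kG(k)$. Thus $\overline P(V)=V\otimes_kM$, where $M=\overline P(k)$ is a complex of free $k^e$-modules, and
$$E_k^n=H^n\mathrm{Hom}(\overline P,I)=H^n\mathrm{Hom}_{k^e}(M,k).$$

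*The two actions of $k$ on $L_n:=H_n(M)$ coincide.* Indeed, for $\lambda\in k$, the maps $P(\lambda\,\mathrm{id}_V)$ and $\lambda\,\mathrm{id}_{P(V)}$ define two chain endomorphisms of $P$. Both lift $\lambda\,\mathrm{id}_I$, so they are homotopic.

Hence $L_n$ is a direct sum of copies of the $k^e$-module $k$. By Lemma 2, the universal coefficient spectral sequence $\mathrm{Ext}^s_{k^e}(L_n,k)\Rightarrow E_k^{s+n}$ is concentrated in $s=0$. Sending a cocycle to the map it induces on homology therefore gives an isomorphism
$$E_k^n\xrightarrow{\ \sim\ }\mathrm{Hom}_k(L_n,k),\qquad u\mapsto u_*.\tag{1}$$

### Step 2. Evaluation on $\pi$

Let $\pi\in\mathrm{Add}$ and let $J$ be injective in $\mathrm{Add}$. The complex $\pi^*P$ resolves $\pi$ by sums of functors $k[\pi^m]$. Apply in turn Lemma 1(ii), Lemma 1(i), and the exactness of $\mathrm{Hom}(\pi\otimes_k-,J)$:
$$\mathrm{Ext}^n_{\mathcal F}(\pi,J)=H^n\mathrm{Hom}(\pi^*P,J)=H^n\mathrm{Hom}(\pi\otimes_kM,J)=\mathrm{Hom}(\pi\otimes_kL_n,J).$$
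For a morphism $f:\pi\to J$ and a cocycle $u:P_n\to I$, the class $f\circ\pi^*u$ is represented by the composite $\pi^*P_n\to\pi\to J$. It therefore corresponds to $f\otimes u_*$. Since the two actions on $L_n$ coincide, we may rewrite the result as
$$\mathrm{Ext}^n_{\mathcal F}(\pi,J)\cong\mathrm{Hom}_k\big(L_n,\mathrm{Hom}(\pi,J)\big),\qquad f\circ\pi^*u\longmapsto\big(\ell\mapsto u_*(\ell)f\big).\tag{2}$$

### Step 3. Proof of (a)

Take $\mathcal A=\mathbf P_{\mathbb F_p}$ and $t(V)=k\otimes V$. Here $\mathrm{Add}$ is equivalent to the category of $k$-vector spaces, with $t$ corresponding to $k$. So we may take $\pi=J=t$ in (2). Comparing with (1), we see that the algebra map
$$t^*:E_k\to\mathrm{Ext}^*_{\mathcal F}(t,t)$$
is bijective.

Extension of scalars gives a second algebra map, $k\otimes E_{\mathbb F_p}\to\mathrm{Ext}^*_{\mathcal F}(t,t)$. Let $P',M',L'$ be the objects of Step 1 for the field $\mathbb F_p$. Then $k\otimes P'$ is a projective resolution of $t$, and $\mathrm{Hom}(k\otimes P',t)=\mathrm{Hom}_{\mathbb F_p}(M',k)$. In degree $n$ the second map is thus the canonical map
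$$k\otimes\mathrm{Hom}_{\mathbb F_p}(L_n',\mathbb F_p)\to\mathrm{Hom}_{\mathbb F_p}(L_n',k).$$
It is bijective because $L_n'$ is finite-dimensional, by (1) and Theorem B. Hence $E_k\cong k\otimes E_{\mathbb F_p}$ as graded algebras, and (a) follows from Theorem B.

### Step 4. Proof of (b)

By (a) and (1), each $L_n$ is finite-dimensional. So (1) and (2) say that $\Psi$ is bijective whenever $\rho$ is injective in $\mathrm{Add}$.

Both sides of $\Psi$ are $\delta$-functors of $\rho\in\mathrm{Add}$ that vanish in negative degrees. Their connecting maps are Yoneda products on the left, while $\pi^*u$ multiplies on the right. By associativity, $\Psi$ is a morphism of $\delta$-functors.

Suppose $\Psi$ is bijective in degrees less than $n$ for every $\rho$. Choose an exact sequence $0\to\rho\to J\to\rho'\to0$ in $\mathrm{Add}$ with $J$ injective. The four lemma shows that $\Psi$ is injective in degree $n$ for $\rho$. Since $\rho$ was arbitrary, the same holds for $\rho'$. The five lemma now gives bijectivity in degree $n$ for $\rho$. ∎

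## 4. A proof of Theorem B

In this section we work in $\mathcal F(\mathbf P_{\mathbb F_p},\mathbb F_p)$ and write $E=E_{\mathbb F_p}$. Put $h^*(G)=\mathrm{Ext}^*(I,G)$, and call $G$ *null* if $h^*(G)=0$.

Let $S=\bigoplus_mS^m$ be the symmetric algebra functor, and let $\varphi:S^m\to S^{pm}$ be the $p$-th power map. Put $h_r=h^*(S^{p^r})$. We study the sequence
$$E=h_0\xrightarrow{\varphi}h_1\xrightarrow{\varphi}h_2\xrightarrow{\varphi}\cdots.$$

For a vector space $W$, the functor $U_W(V)=\mathrm{Map}(V^*,W)$ is injective, since $\mathrm{Hom}(G,U_W)=\mathrm{Hom}(G(\mathbb F_p),W)$. We split $U_{\mathbb F_p}=S^0\oplus U$, where $U$ consists of the functions vanishing at $0$.

### 4.1. Classes of positive degree die under Frobenius

Part (i) of the next lemma is Pirashvili's vanishing lemma [Pi]. Parts (ii) and (iii) are also standard; see [FLS].

**Lemma 3.**

*(i) If a bifunctor $B$ satisfies $B(V,0)=B(0,V)=0$ for all $V$, then $V\mapsto B(V,V)$ is null. In particular, a tensor product of two functors vanishing at $0$ is null.*

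*(ii) $S^m$ is null unless $m$ is a power of $p$.*

*(iii) $h^*$ commutes with direct sums.*

*Proof.* (i) The diagonal and the direct sum are adjoint on both sides. So are each projection $\mathbf P_{\mathbb F_p}^2\to\mathbf P_{\mathbb F_p}$ and the inclusion of that factor. Precomposition is exact, so these adjunctions pass to Ext. Since $I$ is additive, the groups in question are
$$\mathrm{Ext}^*(I\circ\mathrm{pr}_1\oplus I\circ\mathrm{pr}_2,B)=h^*(B(-,0))\oplus h^*(B(0,-))=0.$$

(ii) The functor $S^0$ is injective, and $\mathrm{Hom}(I,S^0)=0$. If $m>0$ is not a power of $p$, some $\binom ma$ with $0<a<m$ is prime to $p$. Comultiplication and multiplication then make $S^m$ a summand of $S^a\otimes S^{m-a}$.

(iii) Let $cG(V)$ be the kernel of $G(V\oplus V)\to G(V)\oplus G(V)$. The functor $cG$ is null by (i). With $i_1,i_2:V\to V\oplus V$ the inclusions, define $G\to cG\oplus U_{G(\mathbb F_p)}$ by
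$$x\mapsto\big(G(i_1+i_2)x-G(i_1)x-G(i_2)x+G(0)x,\ \ \lambda\mapsto G(\lambda)x\big).$$
If $x$ is in the kernel, then $f\mapsto G(f)x$ vanishes on maps of rank at most one and is additive on $\mathrm{End}(V)$. Hence $x=G(\mathrm{id})x=0$.

Iterating this embedding on cokernels gives a functorial $h^*$-acyclic resolution that commutes with direct sums. The functor $\mathrm{Hom}(I,-)$ also commutes with direct sums, since $I$ is generated by one element. ∎

The next lemma is a form of Breen's vanishing theorem [Br2]. For other proofs see [FLS], [Ku] and [Ma, Appendix A].

**Lemma 4.** *For $i>0$, every element of $h_r^i$ is killed by a power of $\varphi$.*

*Proof.* Let $\wp:S\to S$ be the algebra map with $\wp(v)=v^p-v$ for $v\in V$. Let $\lambda\in V^*$ act on the algebra $S(V)$ by $v\mapsto v+\lambda(v)$. The normalized cochain complex of the group $V^*$ with these coefficients gives a natural sequence
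$$0\to S\xrightarrow{\wp}S\to S\otimes U\to S\otimes U^{\otimes2}\to\cdots.$$
This sequence is exact. By the Künneth formula it suffices to check the case $\dim V=1$. There
$$\mathbb F_p[v]=\mathbb F_p[v^p-v]\otimes\mathbb F_p[v]_{<p},$$
where the first factor has trivial action and the second is the regular representation $\mathrm{Map}(\mathbb F_p,\mathbb F_p)$.

By Lemma 3(i), the functors $S^{>0}\otimes U$ and $S\otimes U^{\otimes j}$ for $j\ge2$ are null. Hence $h^*(\mathrm{coker}\,\wp)=h^*(U)$, which vanishes in positive degrees. So for $i>0$ the map $\wp$ is surjective on $h^i(S)$, and $h^i(S)=\bigoplus_rh_r^i$ by Lemma 3.

The map $\wp$ sends $S^{p^r}$ into polynomial degrees between $p^r$ and $p^{r+1}$. Its two extreme components are $-\mathrm{id}$ and $\varphi$, and the other components have null targets. Thus $\varphi-1$ is surjective on $\bigoplus_rh_r^i$. Its cokernel is $\mathrm{colim}_r\,h_r^i$, which is therefore zero. ∎

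### 4.2. The Troesch complex

Fix $n=p^r$ and put $R=\mathbb F_p[x]/(x^p)$. Give $x$ weight $1$, and decompose by weight:
$$B(V)=S^{pn}(V\otimes R)=\bigoplus_{w\ge0}B_w(V),\qquad B_0=S^{pn}.$$
Multiplication by $x$ on $V\otimes R$ extends to the symmetric algebra in two ways: as a derivation $d$, and as an algebra endomorphism $\theta$. Checking on generators gives
$$d^p=0,\qquad\theta^p=0,\qquad d\theta=\theta d.$$
On $B$, the map $d$ raises weight by $1$ and $\theta$ raises it by $pn$. So $\theta$ is a chain endomorphism of degree $2n$ of the finite complex
$$T:\quad B_0\xrightarrow{d}B_1\xrightarrow{d^{p-1}}B_p\xrightarrow{d}B_{p+1}\xrightarrow{d^{p-1}}B_{2p}\to\cdots.$$

The next lemma is the simplest case of Troesch's theorem [Tr], which Touzé [To] applied to Ext between strict polynomial functors. The Koszul argument is in the spirit of Almkvist and Fossum [AF].

**Lemma 5.** *The map $\varphi:S^n\to B_0$ makes $T$ a resolution of $S^n$.*

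*Proof.* We work with modules over the Hopf algebra $\mathbb F_p[d]/(d^p)$, with $d$ primitive. Projective, injective and free modules coincide, and the tensor product of a free module with any module is free. Up to free summands, the syzygy operator $\Omega$ is invertible. It satisfies $\Omega^{p-1}\mathbb F_p=\mathbb F_p$, because the minimal resolution of $\mathbb F_p$ has period $2$ for odd $p$ and period $1$ for $p=2$.

For $j>0$, consider the exact Koszul complex, in which negative symmetric powers are zero:
$$0\to\Lambda^pR\otimes S^{j-p}R\to\cdots\to\Lambda^1R\otimes S^{j-1}R\to S^jR\to0.$$
For $0<i<p$ the module $\Lambda^iR$ is a summand of $R^{\otimes i}$, hence free. The module $\Lambda^pR$ is trivial of dimension one. So $S^{j-p}R\cong\Omega^{p-1}S^jR$ up to free summands. By induction, $S^jR$ is free if $p\nmid j$, and is $\mathbb F_p\oplus(\text{free})$ if $p\mid j$.

Let $y\in S^1R$ be the element $1\in R$. If $p\mid j$, then $y^j$ is killed by $d$. It is not in the image of $d$, since it has weight zero. It therefore lies outside the free summand and spans a complement to it. Thus $S(R)=\mathbb F_p[y^p]\oplus(\text{free})$. Tensoring over a basis of $V$ gives
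$$S(V\otimes R)=\varphi S(V)\oplus(\text{free}).$$

Hence $B(V)/\varphi S^n(V)$ is free. On a free module, $\ker d=\mathrm{im}\,d^{p-1}$ and $\ker d^{p-1}=\mathrm{im}\,d$. So $T/\varphi S^n$ is exact. ∎

In particular $\theta$ defines a class $\theta_r\in\mathrm{Ext}^{2p^r}(S^{p^r},S^{p^r})$ with $\theta_r^p=0$. It acts on $h_r$ by left multiplication.

### 4.3. Generators and relations

We have $B=\bigoplus S^{m_0}\otimes\dots\otimes S^{m_{p-1}}$, summed over $m_0+\dots+m_{p-1}=pn$. By Lemma 3(i), all summands are null except the $p$ functors $S^{pn}(V\otimes x^j)$ with $0\le j<p$. The $j$-th of these lies in cohomological degree $2nj$. For $j<p-1$, the map $\theta$ sends it isomorphically onto the next one.

So the first page of the spectral sequence $h^i(T^s)\Rightarrow h_r^{s+i}$ is
$$h_{r+1}\oplus\theta h_{r+1}\oplus\dots\oplus\theta^{p-1}h_{r+1},\tag{3}$$
with $\theta^jh_{r+1}$ in column $2p^rj$. The edge map to column zero is $\varphi$. The chain map $\theta$ acts on the spectral sequence and induces $\theta_r$ on the abutment.

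**All $h_r$ vanish in odd degrees.** Otherwise, let $i$ be the least odd degree in which some $h_r$ is nonzero. For every $r$, only column zero of (3) can contribute to total degree $i$. Then all the maps $\varphi:h_r^i\to h_{r+1}^i$ are injective, contradicting Lemma 4.

The spectral sequences therefore degenerate. Hence $\varphi:h_r\to h_{r+1}$ is surjective, and it is bijective in degrees below $2p^r$. Moreover:

> $(*)$ If $\varphi$ maps a homogeneous family $(b_\alpha)$ in $h_r$ to a basis of $h_{r+1}$, then the elements $\theta_r^jb_\alpha$ with $0\le j<p$ form a basis of $h_r$.

Put $\iota_r=\varphi^r:I\to S^{p^r}$. The bijectivity just noted, Lemma 4 and the equality $\mathrm{End}(I)=\mathbb F_p$ show that $\iota_r$ is a basis of $h_r$ in degrees below $2p^r$.

**Generators.** The map $\varphi^r:E\to h_r$, $u\mapsto\iota_ru$, is surjective. Choose $e_{r+1}\in E^{2p^r}$ with $\iota_re_{r+1}=\theta_r\iota_r$. Then
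$$\iota_re_{r+1}^j=\theta_r^j\iota_r\qquad(j\ge0).\tag{4}$$
Fix $s$. By $(*)$, (4) and descending induction on $r\le s$, the elements
$$\iota_r\,e_{r+1}^{a_{r+1}}\cdots e_s^{a_s}\qquad(0\le a_i<p)\tag{5}$$
form a basis of $h_r$ in degrees below $2p^s$. Taking $r=0$ and letting $s$ grow, we find that the ordered monomials in the $e_i$ with exponents below $p$ form a basis of $E$.

**The relations $e_i^p=0$.** The only basis monomial of degree $2p^{r+1}$ is $e_{r+2}$, so $e_{r+1}^p=c\,e_{r+2}$ for some scalar $c$. We have $\iota_re_{r+1}^p=0$ by (4), while $\iota_re_{r+2}\ne0$ by (5). Hence $c=0$.

**Commutativity** (compare [FLS, Proposition 1.5]). Choose a projective resolution $\varepsilon:P\to I$ with $P(0)=0$, by discarding constant summands. Represent $u\in E^m$, with $m$ even, by a chain map $u:P\to I[m]$. We claim that for every short exact sequence $0\to G_1\to G_2\to G_3\to0$, with class $z$,
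$$G_1^*u\circ z=z\circ G_3^*u.\tag{6}$$

Surjections of vector spaces split, so $G_2^*P\to G_3^*P$ is surjective. Let $K$ be its kernel. The map $\varepsilon$ sends the exact sequence of complexes
$$0\to K\to G_2^*P\to G_3^*P\to0$$
to the given sequence, and $u$ sends it to the shift of the given sequence by $m$. The map $\varepsilon$ is a quasi-isomorphism on the last two terms, hence also on $K$.

Since $P(0)=0$, the map $G_1^*P\to G_2^*P$ lands in $K$, compatibly with $\varepsilon$ and $u$. So the roof $G_1\leftarrow K\to G_1[m]$ represents $G_1^*u$. Naturality of connecting morphisms in the derived category now gives (6). There is no sign because $m$ is even.

Every class of positive degree in $E$ is a splice of short exact sequences, and $I^*u=u$. By (6), $u$ commutes with every such class.

Thus $E$ is commutative, its generators satisfy $e_i^p=0$, and the monomials with exponents below $p$ form a basis. This proves Theorem B and completes the proof of Theorem A. ∎
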